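\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\OB}{\textnormal{FOL[\textsc{1b}]}}
\newcommand{\CB}{\textnormal{FOL[\textsc{cb}]}}
\newcommand{\ob}{\mathrm{1b}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Alg}{\mathfrak{A}}
\newcommand{\Fam}{\mathcal{S}}
\newcommand{\Pre}{\mathrm{Pre}}
\newcommand{\dr}{\widehat{r}}

\begin{document}

\title{On the Exact Size of Models for Binding Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{one-binding} and \emph{conjunctive-binding} fragments of first-order logic restrict the way arguments are bound to variables, while leaving quantifier prefixes and arities free. Both are known to have the finite-model property. For the first one, Mogavero and Perelli obtained a bound on the order of models that is exponential in a factorial of the size of the sentence.

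We determine the optimal bounds. Let $n\ge2$ and $B_n=\binom{n-1}{\lfloor n/2\rfloor}$. Every satisfiable sentence with $n$ binding forms has a model of order at most $2^{B_n}$ if it is one-binding, and at most $2^{nB_n}$ if it is conjunctive-binding. Both values are attained exactly, for every $n$. In terms of the length $N$ of the sentence, the worst-case order is $2^{2^{\Theta(\sqrt N)}}$ for both fragments. For each fixed arity at least two, it is linear in $n$ for the first fragment and exponential in a polynomial of $n$ for the second.

The upper bounds come from affine Skolem functions over the two-element field. The lower bounds come from an entropy inequality for cyclic dependences.
\end{abstract}

\section{Introduction}

Work on the classical decision problem has produced a long list of fragments of first-order logic in which every satisfiable sentence has a finite model~\cite{BGG97}. For each of them there is a quantitative question: how large must such a model be? The answer measures what the fragment can enforce, and it tells how far a search for models has to go. For the guarded fragment, for example, Fiuk recently obtained bounds that match up to a constant factor in the second exponent~\cite{Fiu26}.

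Motivated by logics for strategic reasoning, Mogavero and Perelli~\cite{MP14} classified sentences according to their \emph{binding forms}. In the \emph{one-binding} fragment \OB, a quantification prefix is followed by a Boolean combination of relations that are all applied to the same tuple of variables. In the \emph{conjunctive-binding} fragment \CB, it may be followed by a conjunction of such formulas. They proved that a satisfiable \OB\ sentence has a model of order at most
\[
n\cdot h\cdot 2^{(n\cdot k)!},
\]
where $n$ is the number of binding forms, $k$ is the maximal arity, and $h$ is the maximal number of existential variables in a prefix. For a sentence of length $N$, this is $2^{2^{O(N\log N)}}$. They also gave a \textsc{PSpace} satisfiability test, later improved to $\Sigma_3^{\mathrm P}$~\cite{MP15}, and conjectured the finite-model property for \CB. That property was obtained by Bova and Mogavero through their finite quasi-Herbrand models~\cite{BM17}. Closely related is Hobby's theorem that two non-unifiable terms never take the same value in a suitable finite algebra~\cite{Hob16}.

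These works settle the existence of finite models. To our knowledge, they do not determine the optimal order, and no doubly exponential lower bound was known for either fragment.

In this paper, we compute the optimal order as a function of the number $n\ge2$ of binding forms. It is exactly
\[
2^{\binom{n-1}{\lfloor n/2\rfloor}}\ \text{ for \OB},\qquad
2^{\,n\binom{n-1}{\lfloor n/2\rfloor}}\ \text{ for \CB}.
\]
In particular, neither the arity nor the number of quantifiers has to appear in the bound. We also show that the optimal order in terms of length is $2^{2^{\Theta(\sqrt N)}}$, and we give bounds for limited arity that match up to a constant factor in the second exponent. As a by-product, we find the exact value for Herbrand's class of prenex conjunctions of literals.

Our reduction of model building to the separation of binding forms follows~\cite{MP14,BM17}. Affine algebras over the two-element field, with a flipped bit that breaks a cycle, are used in~\cite{Hob16}, and the order in which we eliminate variables is borrowed from the unification algorithm of Paterson and Wegman~\cite{PW78}. What we add is a count showing that one bit per binding form separates any separable set, together with a Helly-type theorem for such sets. For the lower bounds, we combine a fixed-point argument with the superadditivity of mutual information, a standard device in communication complexity~\cite{BJKS04}. Entropy has been applied to other questions about terms over finite domains by Riis~\cite{Rii26}. Our short sentences are akin to the digraphs of large girth in which all small sets are dominated~\cite{AHL15}.

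\section{Preliminaries}

We recall the two fragments from~\cite{MP14} and restate their semantics in terms of Skolem functions. We write $[n]$ for $\{1,\dots,n\}$, and $\log$ is the binary logarithm.

\subsection{Binding Fragments}

Every relation symbol has a finite non-empty set $A$ of \emph{arguments}. A structure with non-empty domain $D$ interprets it as a set of \emph{tuples} $t\colon A\to D$. The \emph{order} of the structure is $|D|$. There are no constants, function symbols, or equality.

A \emph{derived relation} $\dr$ over $A$ is a Boolean combination of relation symbols whose argument set is $A$. A \emph{binding form} over $A$, or simply a \emph{form}, is an expression $\flat\dr$, where $\flat$ maps $A$ to variables. It holds under an assignment $\chi$ iff $\dr$ holds of the tuple $\chi\circ\flat$. Its \emph{arity} is $|A|$.

\begin{definition}[Binding Fragments]
A \emph{block} is a sentence $\wp(\flat_1\dr_1\wedge\dots\wedge\flat_m\dr_m)$, where $\wp$ is a quantification prefix with no repeated variable. A \CB\ sentence is built from blocks by conjunction and disjunction. It is a \OB\ sentence if $m=1$ in each block.
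\end{definition}

For instance, in classic notation,
\begin{align*}
\varphi_1&=\forall x\exists y\,r(x,y)\wedge\forall y\exists x\,\neg r(x,y),\\
\varphi_2&=\forall x\exists y\,(r(x,y)\wedge\neg r(y,x))
\end{align*}
belong to \OB\ and \CB, respectively. Each has two forms. Forms are always counted by occurrences. The \emph{length} of a sentence is its number of symbols, so a form over $A$ contributes at least $|A|$ to it.

If a sentence has a model, the conjunction of the blocks true in that model is satisfiable and implies the sentence. It therefore suffices to study a conjunction $\varphi$ of blocks, and we may assume that different blocks use different variables. We number its forms by $i\in[n]$. Form $i$ is $\flat_i\dr_i$, its argument set is $A_i$, and the prefix of its block is $\wp_i$.

\subsection{Skolemization}

For a variable $v$, let $\Pre(v)$ be the set of all variables that precede $v$ in its prefix. An \emph{algebra} $\Alg$ on a non-empty set $D$ assigns a function $y^{\Alg}\colon D^{\Pre(y)}\to D$ to each existential variable $y$. A \emph{play} of a prefix is an assignment $\chi$ to its variables such that
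\[
\chi(y)=y^{\Alg}(\chi|_{\Pre(y)})
\]
for each existential $y$ of the prefix. Any choice of values for the universal variables extends to a unique play. A tuple $t\colon A_i\to D$ is an \emph{instance} of form $i$ if $t=\chi\circ\flat_i$ for some play $\chi$ of $\wp_i$. By Skolemization, a structure satisfies $\varphi$ iff there is an algebra on its domain such that, for each $i$, all instances of form $i$ satisfy $\dr_i$.

From now on, a \emph{set of forms} means a non-empty set $S\subseteq[n]$ whose members have the same argument set.

\begin{definition}[Separation]
An algebra \emph{separates} a set of forms $S$ if no tuple is an instance of all members of $S$. The set $S$ is \emph{separable} if some algebra, finite or infinite, separates it. It is \emph{inconsistent} if $\bigwedge_{i\in S}\dr_i$ is propositionally unsatisfiable.
\end{definition}

An algebra that separates $S$ separates all its supersets. A direct product of algebras separates every set that some factor separates, because plays project to plays.

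The next lemma is the counterpart of the satisfiability preservation theorem of~\cite{MP14}.

\begin{lemma}[Model Construction]\label{lem:model}
The sentence $\varphi$ has a model with domain $D$ iff some algebra on $D$ separates all inconsistent sets.
\end{lemma}
\begin{proof}
The Skolem functions of a model clearly separate all inconsistent sets. Conversely, take such an algebra. For an argument set $A$ and a tuple $t\colon A\to D$, consider the forms over $A$ of which $t$ is an instance. Their derived relations are satisfied by a common truth assignment, since otherwise they would form an inconsistent set that is not separated. Use this assignment to interpret at $t$ the relation symbols with argument set $A$. Every instance of form $i$ then satisfies $\dr_i$.
\end{proof}

In particular, if $\varphi$ is satisfiable, all its inconsistent sets are separable.

\section{Order of Models}

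For $\ast\in\{\ob,\cb\}$, let $\mu_\ast(n)$ be the least number such that every satisfiable sentence of the corresponding fragment with at most $n$ forms has a model of order at most $\mu_\ast(n)$. Define $\mu_\ast(n,k)$ in the same way for sentences with at most $n$ forms, all of arity at most $k$. Define $\lambda_\ast(N)$ in the same way for sentences of length at most $N$. Finally, put
\[
B_n=\binom{n-1}{\lfloor n/2\rfloor}\sim\frac{2^n}{\sqrt{2\pi n}}.
\]

\begin{theorem}[Exact Order]\label{thm:exact}
For all $n\ge2$,
\[
\mu_\ob(n)=2^{B_n}\qquad\text{and}\qquad\mu_\cb(n)=2^{nB_n}.
\]
\end{theorem}

For $n=2,\dots,6$, the first value is $2,4,8,64,1024$, and the second is $2^2,2^6,2^{12},2^{30},2^{60}$. The sentences that attain these values have large arity. If the arity is limited, the two fragments behave very differently.

\begin{theorem}[Limited Arity]\label{thm:arity}
For all $n,k\ge1$, with $\nu=\min\{n,k\}$,
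\[
n\le\mu_\ob(n,k)\le n\cdot2^{2^{\nu}},
\]
and $\mu_\ob(n,k)\ge2^{2^{\lfloor\nu/6\rfloor}}$ if $\nu\ge6$. For $2\le k\le n/2$,
\[
2^{\lfloor n/k\rfloor^{\lfloor k/2\rfloor}}\le\mu_\cb(n,k)\le2^{(n/k)^{5k}}.
\]
\end{theorem}

In the remaining range $k>n/2$, monotonicity in $k$ and Theorem~\ref{thm:exact} give $\mu_\cb(n,k)=2^{2^{\Theta(n)}}$.

\begin{theorem}[Order and Length]\label{thm:length}
Both $\lambda_\ob(N)$ and $\lambda_\cb(N)$ are $2^{2^{\Theta(\sqrt N)}}$.
\end{theorem}

Section~\ref{sec:upper} proves the upper bounds of these theorems, and Section~\ref{sec:lower} proves the lower bounds.

\section{Model-Theoretic Analysis}\label{sec:upper}

By Lemma~\ref{lem:model}, a small model is obtained from a small algebra that separates the inconsistent sets. The two sentences above show what this costs. For $\varphi_1$, we need functions $f,g$ with $g(f(x))\ne x$ for all $x$. One bit is enough: $f$ copies it and $g$ flips it. For $\varphi_2$, we need $f(f(x))\ne x$. Here the same function serves at both steps of the cycle, and we give it one bit for each step, setting $f(x_0,x_1)=(x_1+1,x_0)$ over $\F$. In general, a separable set $S$ will cost one bit to each of its members in \OB, and $|S|$ bits to a possibly shared function in \CB.

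\subsection{Small Models}

An algebra is \emph{affine of dimension} $d$ if its domain is $\F^d$ and all its functions are affine over $\F$. The bounds for \CB\ rest on two results, which we prove in the next subsection.

\begin{theorem}[Affine Separation]\label{thm:affine}
Every separable set of forms $S$ is separated by an affine algebra of dimension at most $|S|$.
\end{theorem}

\begin{theorem}[Helly Property]\label{thm:helly}
Every minimal separable set of forms over $A$ has at most $2|A|$ members.
\end{theorem}

For a family $\Fam$ of sets, write $\|\Fam\|=\sum_{S\in\Fam}|S|$.

\begin{corollary}[Product Model]\label{cor:product}
Let $\varphi$ be satisfiable, and let $\Fam$ be either the family of its minimal inconsistent sets or that of its minimal separable sets. Then $\varphi$ has a model of order at most $2^{\|\Fam\|}$.
\end{corollary}
\begin{proof}
In both cases, all members of $\Fam$ are separable and each inconsistent set contains one of them. Apply Lemma~\ref{lem:model} to the product of the algebras given by Theorem~\ref{thm:affine}. An empty product is the one-element algebra.
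\end{proof}

\begin{proof}[Proof of the upper bounds for \CB]
Let $\Fam$ be the family of minimal separable sets. It is an antichain of subsets of $[n]$, so the LYM inequality~\cite{Lub66} gives $\sum_{S\in\Fam}\binom{n}{|S|}^{-1}\le1$. Hence
\[
\|\Fam\|\le\max_j\,j\binom nj=n\max_j\binom{n-1}{j-1}=nB_n.
\]
Since $B_n$ is non-decreasing, $\mu_\cb(n)\le2^{nB_n}$.

If all arities are at most $k\le n/2$, Theorem~\ref{thm:helly} gives
\[
\|\Fam\|\le2k\sum_{j\le2k}\binom nj\le2k\Big(\frac{en}{2k}\Big)^{2k}\le\Big(\frac nk\Big)^{5k},
\]
where the last step uses $2k\le2^{2k}$ and $e^2\le(n/k)^3$.

For the length, note that for all positive integers $m,q$,
\[
\sum_{j\le q}\binom mj\le e^{2\sqrt{qm}}.
\]
Indeed, for $q>m$ the sum is $2^m$. For $q\le m$, put $x=\sqrt{q/m}\le1$. The sum is then at most $x^{-q}(1+x)^m\le e^{q/x+mx}$, as required. Now let $n_A$ be the number of forms over $A$, so that $\sum_An_A|A|\le N$. Taking $m=n_A$ and $q=2|A|$ for each argument set $A$ that occurs, Theorem~\ref{thm:helly} gives
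\[
\|\Fam\|\le\sum_A2|A|\,e^{2\sqrt{2N}}\le2Ne^{2\sqrt{2N}}.
\]
Thus $\lambda_\ob(N)\le\lambda_\cb(N)\le2^{2^{O(\sqrt N)}}$.
\end{proof}

\subsection{Separation Characterization}

To argue by induction, we generalize sets of forms so that a variable can be tied to an argument independently of the other variables.

\begin{definition}[System]
Let $P$ be a finite set of \emph{ports}. A \emph{pin} is a pair $(v,p)$ of a variable and a port. A \emph{thread} is a non-empty set of pins whose variables belong to one prefix. A \emph{system} $\Sigma$ is a finite indexed family of threads. A \emph{solution} in an algebra on $D$ consists of a map $t\colon P\to D$ and, for each thread $\tau$, a play $\chi_\tau$ of its prefix such that $\chi_\tau(v)=t(p)$ for all $(v,p)\in\tau$. The system is \emph{separable} if it has no solution in some algebra.
\end{definition}

A set of forms $S$ over $A$ gives the system $\Sigma_S$ with ports $A$ and one thread $\{(\flat_i(a),a):a\in A\}$ for each $i\in S$. An algebra separates $S$ iff $\Sigma_S$ has no solution in it. The empty system is not separable.

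The \emph{top variable} of a thread is the last variable of the prefix that occurs in the thread. The pins containing it are the \emph{top pins}.

\begin{lemma}[Case Analysis]\label{lem:cases}
Every non-empty system has at least one of the following properties.
\begin{itemize}
\item[(R1)] Some thread contains $(v,p)$ and $(v,q)$ with $p\ne q$.
\item[(R2)] Some thread has a single top pin, whose variable is universal.
\item[(R3)] For some port $p$ and existential variable $y$, the pin $(y,p)$ occurs, no other pin has port $p$, and $(y,p)$ is the only top pin of every thread containing it.
\item[(C1)] Two distinct threads contain pins $(y,p)$ and $(y',p)$, respectively, where $y\ne y'$ are existential.
\item[(C2)] For some $L\ge1$, there are distinct threads $\tau_s$ and distinct ports $p_s$, for $s\in\Z_L$, such that $\tau_s$ contains pins $(y_s,p_s)$ and $(v_s,p_{s-1})$ with $y_s$ existential and $v_s\in\Pre(y_s)$.
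\end{itemize}
\end{lemma}
\begin{proof}
Suppose (R1) and (R2) fail. Then every thread has a single top pin, whose variable is existential. Call the port of this pin the \emph{top port} of the thread. If some top port occurs only in top pins, then (R3) or (C1) holds.

Otherwise, for each top port $p$, choose a thread $\tau(p)$ having a non-top pin with port $p$. The map sending $p$ to the top port of $\tau(p)$ has a periodic orbit $(p_s)_{s\in\Z_L}$. The threads $\tau_s=\tau(p_{s-1})$ have distinct top ports $p_s$, so they are distinct and witness (C2).
\end{proof}

In the first three cases we define a \emph{reduced system} $\Sigma'$. In (R1), rename $q$ to $p$ everywhere and remove the port $q$. In (R2), delete the top pin in question. In (R3), let $\tau_1,\dots,\tau_m$ be the threads containing $(y,p)$, replace them by the single \emph{merged thread}
\[
(\tau_1\cup\dots\cup\tau_m)\setminus\{(y,p)\},
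\]
and remove the port $p$. Empty threads are discarded. Each reduction decreases the total number of pins.

\begin{lemma}[Reduction]\label{lem:red}
In all three cases, if $\Sigma'$ has a solution in an algebra, so does $\Sigma$. In cases (R1) and (R2), the converse holds too. In case (R3), if $\Sigma'$ has no solution in an affine algebra of dimension $d$, then $\Sigma$ has no solution in some affine algebra of dimension $d+m-1$.
\end{lemma}
\begin{proof}
Case (R1) is immediate, because every solution of $\Sigma$ has $t(p)=t(q)$. In case (R2), let $(v,p)$ be the deleted pin. A solution of $\Sigma$ solves $\Sigma'$. Conversely, in a solution of $\Sigma'$ we may reset $v$ to $t(p)$ in the play of that thread and recompute the later existential variables. This affects no other pin.

In case (R3), take a solution of $\Sigma'$. Let $\chi$ be the play of the merged thread, or any play of the prefix of $y$ if that thread was discarded. Using $\chi$ for all of $\tau_1,\dots,\tau_m$ and setting $t(p)=\chi(y)$ solves $\Sigma$.

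For the last claim, suppose $\Sigma'$ has no solution in the affine algebra $\Alg'$ on $\F^d$. Let $U$ be the set of all choices of a map $t\colon P\setminus\{p\}\to\F^d$ and of plays in $\Alg'$, one for each thread of $\Sigma$, that respect all pins other than $(y,p)$. Since $\Alg'$ is affine, $U$ is empty or an affine space.

Let $w_j$ be the restriction to $\Pre(y)$ of the play of $\tau_j$, and consider the linear map
\[
\Delta=(w_1-w_m,\dots,w_{m-1}-w_m).
\]
All pins of the merged thread have their variables in $\Pre(y)$. A point of $U$ with $\Delta=0$ would therefore yield a solution of $\Sigma'$. So $\Delta(U)$ is empty or an affine space that misses $0$. In either case there are linear functionals $\kappa_1,\dots,\kappa_{m-1}$ on $(\F^d)^{\Pre(y)}$ with
\begin{equation}\label{eq:kappa}
\sum_{j<m}\kappa_j(w_j-w_m)=1\quad\text{at every point of }U.
\end{equation}

Define an affine algebra $\Alg$ on $\F^d\times\F^{m-1}$ as follows. On first components, all functions act as in $\Alg'$. The second component of $y^{\Alg}$ is $(\kappa_1(w),\dots,\kappa_{m-1}(w))$, where $w$ lists the first components of the inputs. The second component of every other function is $0$.

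A solution of $\Sigma$ in $\Alg$ projects to a point of $U$. Moreover, the plays of $\tau_1,\dots,\tau_m$ all give $y$ the value $t(p)$. Thus $\kappa_j(w_j)=\kappa_j(w_m)$ for all $j<m$, contradicting~\eqref{eq:kappa}.
\end{proof}

In what follows, for $s\in\Z_L$, we let $\varepsilon_s\in\F$ be $1$ if $s=0$ and $0$ otherwise.

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
We prove that a separable system with $c$ threads has no solution in some affine algebra of dimension at most $c$. We use induction on the number of pins and apply Lemma~\ref{lem:cases}.

In case (C1), interpret $y$ and $y'$ as the constants $0$ and $1$ of $\F$.

In case (C2), take the domain $\F^L$, with coordinates indexed by $\Z_L$, and note that $L\le c$. Let coordinate $s$ of $y_s^{\Alg}(\chi)$ be coordinate $s-1$ of $\chi(v_s)$ plus $\varepsilon_s$. Set all unspecified coordinates to $0$. The variables $y_s$ need not be distinct, but different values of $s$ prescribe different coordinates. A solution would satisfy
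\[
t(p_s)_s=t(p_{s-1})_{s-1}+\varepsilon_s
\]
for all $s$. Summing these equations gives $0=1$.

In the other cases, $\Sigma'$ is separable by Lemma~\ref{lem:red}. It has at most $c$ threads in cases (R1) and (R2), and at most $c-m+1$ threads in case (R3). The induction hypothesis and Lemma~\ref{lem:red} give the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:helly}]
A \emph{subsystem} is obtained by deleting pins and discarding empty threads. The \emph{weight} of a system is $\sum_\tau\max\{1,|\tau|-1\}$. We prove that a separable system $\Sigma$ with $k$ ports has a separable subsystem of weight at most $2k$. This suffices: when $\Sigma=\Sigma_S$, the forms whose threads survive make up a separable subset of $S$ with at most $2k$ members.

Again we use induction on the number of pins. In cases (C1) and (C2), keep only the pins mentioned in Lemma~\ref{lem:cases}. The resulting subsystem is separable by the previous proof, and its weight is $2$ or $L\le k$, respectively. In case (R2), $\Sigma'$ is itself a separable subsystem, and the induction hypothesis applies.

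In cases (R1) and (R3), $\Sigma'$ is separable and has $k-1$ ports. Let $\Gamma'$ be a separable subsystem of $\Sigma'$ of weight at most $2k-2$.

In case (R1), replace each pin of $\Gamma'$ by a pin of $\Sigma$ from which it arose. Then add $(v,p)$ and $(v,q)$ to the thread that witnesses (R1). The weight grows by at most $2$. A solution of the resulting subsystem has $t(p)=t(q)$ and so solves $\Gamma'$. Hence this subsystem is separable.

In case (R3), if $\Gamma'$ keeps no pin of the merged thread, it is already a subsystem of $\Sigma$. Otherwise, suppose it keeps $b\ge1$ such pins. Return each of them to one thread $\tau_j$ that contains it, and add $(y,p)$ to each thread that receives a pin. Leave the other threads of $\Gamma'$ unchanged, and call the result $\Gamma$. A thread that receives $b_j\ge1$ pins has weight $b_j$. These threads thus have total weight $b\le\max\{1,b-1\}+1$, so the weight grows by at most $1$. Finally, $\Gamma$ satisfies (R3) and reduces to $\Gamma'$. By the previous proof, $\Gamma'$ has no solution in some affine algebra. By Lemma~\ref{lem:red}, $\Gamma$ is separable.
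\end{proof}

\subsection{One-Binding Sentences}

Let $\varphi$ now be a satisfiable conjunction of \OB\ blocks. Different forms then have disjoint sets of variables. The two obstructions below correspond to the conflicting collapsing graphs and the cyclic dependence graphs of~\cite{MP14}. In a solution of $\Sigma_S$, we write $\chi_i$ for the play of form $i$.

\begin{lemma}[Obstructions]\label{lem:obs}
Every separable set $S$ has one of the following.
\begin{itemize}
\item A \emph{clash}: distinct $i,i'\in S$ and existential variables $y$ of $\wp_i$ and $y'$ of $\wp_{i'}$ such that $\chi_i(y)=\chi_{i'}(y')$ in all solutions of $\Sigma_S$.
\item A \emph{cycle}: for some $L\ge1$ and all $s\in\Z_L$, distinct $i_s\in S$, existential variables $y_s$ of $\wp_{i_s}$, and variables $v_s\in\Pre(y_s)$ in the range of $\flat_{i_s}$ such that $\chi_{i_s}(v_s)=\chi_{i_{s-1}}(y_{s-1})$ in all solutions of $\Sigma_S$.
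\end{itemize}
Here solutions range over all algebras.
\end{lemma}
\begin{proof}
Different threads have different prefixes, so $m=1$ whenever (R3) applies. Thus every reduction only deletes pins or identifies ports, and a solution of a system gives a solution of its reduction with the same plays. Reductions preserve separability by Lemma~\ref{lem:red}, so they never reach the empty system. By Lemma~\ref{lem:cases}, we eventually reach (C1) or (C2), which give a clash or a cycle.
\end{proof}

\begin{proof}[Proof of $\mu_\ob(n)\le2^{B_n}$]
Put $B=B_n$, and fix one obstruction for each minimal separable set. Let $G$ be the simple graph on $[n]$ whose edges are the pairs $\{i,i'\}$ of the chosen clashes. Let $\delta_i$ be the degree of $i$, and let $\mathcal C_i$ be the family of sets whose chosen cycle contains $i$. After removing $i$, the minimal separable sets that contain $i$ form an antichain on $n-1$ points. By Sperner's theorem~\cite{Lub66} there are at most $B$ of them, so
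\[
\delta_i+|\mathcal C_i|\le B.
\]

Let $D$ be a set with $2^B$ elements. We choose subsets $D_i\subseteq D$ with $|D_i|=2^{B-\delta_i}$ such that adjacent vertices receive disjoint sets. Treat the vertices in order of non-increasing degree. When $i$ is treated, the sets of its earlier neighbors cover at most $\delta_i2^{B-\delta_i}$ elements. There is room for $D_i$, because $\delta_i+1\le2^{\delta_i}$.

Since $|D_i|\ge2^{|\mathcal C_i|}$, there are maps $\beta_{i,S}\colon D\to\F$, for $S\in\mathcal C_i$, that jointly take all possible combinations of values on $D_i$. For an existential variable $y$ of $\wp_i$, let $y^{\Alg}(\chi)$ be an element of $D_i$ such that
\[
\beta_{i,S}(y^{\Alg}(\chi))=\beta_{i_{s-1},S}(\chi(v_s))+\varepsilon_s
\]
whenever the cycle chosen for $S$ has $i_s=i$ and $y_s=y$. The forms on a cycle are distinct, so each $S\in\mathcal C_i$ imposes at most one condition. Such an element therefore exists.

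Suppose that $\Sigma_S$ has a solution in $\Alg$, for some minimal separable $S$. A clash would give an element of $D_i\cap D_{i'}=\emptyset$. A cycle would give
\[
\beta_{i_s,S}(\chi_{i_s}(y_s))=\beta_{i_{s-1},S}(\chi_{i_{s-1}}(y_{s-1}))+\varepsilon_s
\]
for all $s$, and these equations sum to $0=1$. Thus $\Alg$ separates all separable sets, and Lemma~\ref{lem:model} applies.
\end{proof}

\begin{proof}[Proof of $\mu_\ob(n,k)\le n\cdot2^{2^\nu}$]
Since $B_n\le2^n$, it remains to build a model of order $n\cdot2^{2^k}$. Identify each argument set with a subset of $[k]$. An element $w$ of the domain consists of a tag in $[n]$ and a bit $\beta_C(w)$ for each $C\subseteq[k]$.

For an existential variable $y$ of $\wp_i$, let
\[
A(y)=\{a\in A_i:\flat_i(a)\in\Pre(y)\}.
\]
The element $y^{\Alg}(\chi)$ has tag $i$. If $A(y)\cap C$ is a singleton $\{a\}$, its bit $C$ is $\beta_C(\chi(\flat_i(a)))$, flipped iff $a=\min C$. Its other bits are $0$.

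Suppose that $S$ is separable and that $\Sigma_S$ has a solution $(t,(\chi_i)_{i\in S})$ in $\Alg$. The tags exclude a clash, so $S$ has a cycle. Consider the digraph on the domain with an arc from $t(a)$ to $\chi_i(y)$ for each $i\in S$, each existential $y$ of $\wp_i$, and each $a\in A(y)$. The cycle of $S$ gives a closed walk in this digraph.

Take a shortest directed cycle $(w_s)_{s\in\Z_L}$, possibly a loop. Let $y_s$ and $a_s$ now denote a variable and an argument that witness its arc from $w_{s-1}$ to $w_s$. The arguments $a_s$ are distinct, since $t(a_s)=w_{s-1}$. Put $C=\{a_s:s\in\Z_L\}$. If $a_u\in A(y_s)$ for some $u\ne s$, the arc from $w_{u-1}$ to $w_s$ closes a shorter cycle. Hence $A(y_s)\cap C=\{a_s\}$ for all $s$. The bit $\beta_C$ is therefore copied along each arc of the cycle and flipped on exactly one of them, which is impossible. Lemma~\ref{lem:model} concludes the proof.
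\end{proof}

\section{Optimality}\label{sec:lower}

We now show that the bits spent above cannot be saved. Intuitively, a family of functions can avoid a cyclic dependence only if each function on the cycle retains, on average, one bit of information about the relevant input. If many cycles enter a function through different inputs, these costs add up.

\subsection{Information on Circuits}

Let $D$ be a finite non-empty set and $F$ a finite family of functions $f\colon D^{J_f}\to D$. The finite sets $J_f$ are pairwise disjoint, and we call their elements \emph{slots}. A \emph{circuit} is a cyclic sequence $(j_s)_{s\in\Z_L}$ of $L\ge2$ distinct slots. Write $f_s$ for the function that owns $j_s$; these functions need not be distinct. The circuit is \emph{realized} if there are inputs $u_s\in D^{J_{f_s}}$ with
\[
u_s(j_s)=f_{s-1}(u_{s-1})\quad\text{for all }s\in\Z_L.
\]

We use three standard facts about the mutual information of finite random variables~\cite{CT06}.
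\begin{enumerate}
\item If $X_1,\dots,X_m$ are independent, then $\sum_jI(X_j;Y)\le H(Y)$.
\item If $X,Y,Z$ is a Markov chain, then $I(X;Z)\le I(X;Y)$.
\item If $(X,Y)$ has marginals $\pi,\pi'$ and support $E$, then $I(X;Y)\ge-\log(\pi\otimes\pi')(E)$. This is Jensen's inequality.
\end{enumerate}

\begin{lemma}[Circuit Entropy]\label{lem:entropy}
Suppose the slots are partitioned into circuits, none of which is realized. Then
\[
|F|\cdot\log|D|\ge\sum_{f\in F}|J_f|.
\]
\end{lemma}
\begin{proof}
Call $f_{s-1}$ the \emph{source} of the slot $j_s$ of a circuit. Given probability distributions $(\pi_f)_{f\in F}$ on $D$, take independent random variables $X_j$, one for each slot, where $X_j$ has the distribution associated with the source of $j$. Let $Y_f=f((X_j)_{j\in J_f})$. The map from $(\pi_f)_f$ to the laws of the variables $Y_f$ is a continuous self-map of a product of simplices. By Brouwer's theorem, we can choose the distributions so that $Y_f$ has law $\pi_f$ for every $f$.

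For $j\in J_f$, put $I_j=I(X_j;Y_f)$. By the first fact,
\begin{equation}\label{eq:budget}
\sum_{j\in J_f}I_j\le\log|D|\quad\text{for each }f\in F.
\end{equation}

Fix a circuit, and abbreviate $\pi_{f_s}$ to $\pi_s$. Let $Q_s$ be the law of $(X_{j_s},Y_{f_s})$. Its marginals are $\pi_{s-1}$ and $\pi_s$. If $(w,w')$ is in its support, some input $u$ has $u(j_s)=w$ and $f_s(u)=w'$. Since the circuit is not realized, there is no sequence $(w_s)_{s\in\Z_L}$ with $(w_{s-1},w_s)$ in the support of $Q_s$ for all $s$.

Now fix $s$. The marginals agree, so there is a Markov chain $Z_0,\dots,Z_{L-1}$ in which $(Z_{i-1},Z_i)$ has law $Q_{s+i}$ for $1\le i<L$. The pair $(Z_{L-1},Z_0)$ has marginals $\pi_{s-1}$ and $\pi_s$, as $Q_s$ does. By the previous paragraph, its support is disjoint from that of $Q_s$. Let $\alpha$ and $\alpha'$ be the measures of the two supports under $\pi_{s-1}\otimes\pi_s$. Then $\alpha+\alpha'\le1$, so $\alpha\alpha'\le1/4$. The second and third facts give
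\[
I_{j_s}+I_{j_{s+1}}\ge I_{j_s}+I(Z_0;Z_{L-1})\ge-\log(\alpha\alpha')\ge2.
\]
Summing over $s$ yields $\sum_sI_{j_s}\ge L$. Now sum over all circuits and compare with~\eqref{eq:budget}.
\end{proof}

\subsection{Extremal Sentences}

Let $\dr_1,\dots,\dr_n$ be any satisfiable propositional formulas. Let $\Fam$ be the family of minimal sets $S\subseteq[n]$ such that $\bigwedge_{i\in S}\dr_i$ is unsatisfiable. This is an antichain whose members have at least two elements. We choose arguments and bindings so that each $S\in\Fam$ forbids a circuit of its own.

Give each $S\in\Fam$ a cyclic order, with predecessor function $\mathrm{pr}_S$. Build a graph with \emph{named vertices} $o_i$, for $i\in[n]$, and $x_{S,i}$, for $i\in S\in\Fam$. For each pair $(S,i)$ with $i\in S$, join $x_{S,i}$ to $o_{\mathrm{pr}_S(i)}$ by a path with $|S|$ edges and new inner vertices. Label its edges bijectively by the elements of $S$. We call these the \emph{paths of} $S$. Let $A$ be the vertex set of the graph, and regard each $\dr_i$ as a derived relation over $A$.

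An \emph{$i$-class} is a connected component of the graph on $A$ that keeps only the edges labeled $i$. Each path has at least two edges and at most one labeled $i$. Thus no $i$-class contains two named vertices. The binding $\flat_i$ sends
\begin{itemize}
\item the $i$-class of $o_i$ to a variable $y$;
\item the $i$-class of $x_{S,i}$, for each $S\ni i$, to a variable that we also call $x_{S,i}$;
\item each remaining $i$-class to a new variable of its own.
\end{itemize}
Let $\bar z_i$ list the variables of the last kind, and let $\bar x_i$ list the variables $x_{S,i}$ with $S\ni i$. Define
\begin{align*}
\psi_\ob&=\bigwedge_{i=1}^n\forall\bar x_i\,\exists y\,\forall\bar z_i\ \flat_i\dr_i,\\
\psi_\cb&=\forall\bar x_1\cdots\forall\bar x_n\,\exists y\,\forall\bar z_1\cdots\forall\bar z_n\ \bigwedge_{i=1}^n\flat_i\dr_i.
\end{align*}
In $\psi_\ob$, the variable $y$ is understood to be renamed in each block.

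\begin{proposition}[Extremal Sentences]\label{prop:extremal}
Both sentences are satisfiable. Every model of $\psi_\ob$ has order at least $2^{\|\Fam\|/n}$, and every model of $\psi_\cb$ has order at least $2^{\|\Fam\|}$.
\end{proposition}
\begin{proof}
Consider the \emph{increasing algebra} on $\N$, in which each function returns one plus the sum of its inputs. A common instance $t$ of the forms in $S\in\Fam$ is constant along every edge whose label is in $S$, and hence along every path of $S$. Therefore
\[
t(o_{\mathrm{pr}_S(i)})=t(x_{S,i})<t(o_i)\quad\text{for all }i\in S,
\]
which is impossible. By Lemma~\ref{lem:model}, both sentences are satisfiable.

Now take a finite model of either sentence, together with an algebra on its domain $D$ that separates every $S\in\Fam$. Let $f_i$ be the function of the existential variable of $\wp_i$. For $\psi_\ob$ these are $n$ functions, and for $\psi_\cb$ they are all one function. In both cases the slots are the $\|\Fam\|$ variables $x_{S,i}$. They are partitioned into the circuits $(x_{S,i})_{i\in S}$, each taken in the cyclic order of $S$. By Lemma~\ref{lem:entropy}, it suffices to show that no such circuit is realized.

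Suppose the circuit of $S$ is realized by inputs $(u_i)_{i\in S}$. We define a tuple $t\colon A\to D$. For $i\in S$, put $t(o_i)=f_i(u_i)$ and $t(x_{T,i})=u_i(x_{T,i})$ for all $T\in\Fam$ containing $i$. Give arbitrary values to the other named vertices.

The two ends of each path of $S$ now have the same value, and we give this value to the whole path. A path of $T\ne S$ has an edge whose label is outside $S$, because $T\not\subseteq S$. Cut the path at one such edge, and give each part the value of its named end.

The tuple $t$ is constant along every edge with label in $S$. For $i\in S$, it is thus constant on the $i$-classes. Hence it is an instance of form $i$: use the play that gives the values $u_i$ to the variables preceding $y$ and reads the values of $\bar z_i$ from $t$. This contradicts the separation of $S$.
\end{proof}

So, for any satisfiable $\dr_1,\dots,\dr_n$, the bound of Corollary~\ref{cor:product} in terms of minimal inconsistent sets is attained by some choice of arguments, prefix, and bindings.

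\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The upper bounds were proved in Section~\ref{sec:upper}. Let $j=\lfloor n/2\rfloor+1$, so that $2\le j\le n$. Let $\dr_i=r_i\wedge\theta$, where $\theta$ says that fewer than $j$ of $r_1,\dots,r_n$ hold. Then $\Fam$ consists of all $j$-element subsets of $[n]$, and
\[
\|\Fam\|=j\binom nj=n\binom{n-1}{j-1}=nB_n.
\]
Proposition~\ref{prop:extremal} gives both lower bounds.
\end{proof}

The same argument applies to Herbrand's class, which consists of the prenex conjunctions of literals~\cite{BGG97}. As elsewhere, we consider relational sentences without equality.

\begin{corollary}[Herbrand Sentences]
Every satisfiable prenex conjunction of $n\ge2$ literals has a model of order at most $4^{\lfloor n^2/4\rfloor}$, and this bound is attained for each $n$.
\end{corollary}
\begin{proof}
Each minimal inconsistent set consists of one positive and one negative literal, so there are at most $\lfloor n^2/4\rfloor$ such sets. Apply Corollary~\ref{cor:product}. For the converse, consider $\psi_\cb$ with $\dr_i=r$ for $i\le n/2$ and $\dr_i=\neg r$ for $i>n/2$.
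\end{proof}

\subsection{Short Sentences}

The sentences above list all their slots explicitly. To obtain short sentences, we create many slots by composing a few functions.

\begin{lemma}[Layered Functions]\label{lem:layers}
Let $\ell,m\ge1$, let $D$ be finite and non-empty, and let $g_s\colon D^m\to D$ for $s\in\Z_{2\ell}$. Suppose there are no inputs $u_s\in D^m$ and indices $j_s\in[m]$ with
\begin{equation}\label{eq:layers}
u_s(j_s)=g_{s-1}(u_{s-1})\quad\text{for all }s\in\Z_{2\ell}.
\end{equation}
Then $|D|\ge2^{m^\ell}$.
\end{lemma}
\begin{proof}
Let $f$ be the function computed by the complete $m$-ary tree of depth $\ell$ whose nodes at height $s\in[\ell]$ apply $g_s$. Define $f'$ in the same way, with $g_{\ell+s}$ at height $s$. Each function has $m^\ell$ slots, namely the leaves of its tree.

Match the slots of $f$ with those of $f'$, forming $m^\ell$ circuits of length two. If one of them is realized, then in each tree the chosen leaf carries the value of the root of the other tree. The nodes on the two paths from these leaves to the roots then give a solution of~\eqref{eq:layers}. Hence no circuit is realized, and Lemma~\ref{lem:entropy} gives $2\log|D|\ge2m^\ell$.
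\end{proof}

\begin{proposition}[Short Sentences]\label{prop:short}
Let $\ell,m\ge1$.
\begin{enumerate}
\item There is a satisfiable \OB\ sentence with $6\ell$ forms, arity $6\ell$, and length $O(\ell^2)$, all of whose models have order at least $2^{2^\ell}$.
\item There is a satisfiable \CB\ sentence with $2\ell m$ forms and arity $2\ell$, all of whose models have order at least $2^{m^\ell}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Throughout the proof, $s$ ranges over $\Z_{2\ell}$.

1) Take the arguments $a_s,b_s^1,b_s^2$. Take relation symbols $q_s$, for all $s$, and $r_s$, for $s\ne0$, each over all $6\ell$ arguments. Let $r_0$ abbreviate the derived relation
\[
\neg\Big(\bigwedge_{s\ne0}r_s\wedge\bigwedge_sq_s\Big).
\]
Use one variable for each argument, with the same name. Let $\flat$ bind each argument to its namesake. Let $\flat_{s,j}$ differ from $\flat$ only in that it binds $b_s^j$ to $a_{s-1}$. The sentence is the conjunction, over all $s$, of the three blocks
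\[
\forall b_s^1\forall b_s^2\exists a_s\forall\bar z\ \flat r_s,\qquad
\forall\bar z\ \flat_{s,1}q_s,\qquad
\forall\bar z\ \flat_{s,2}q_s,
\]
where $\bar z$ lists the remaining variables of each block. There are $6\ell$ blocks, each of length $O(\ell)$.

A set of forms is inconsistent iff, for every $s$, it contains the form $\flat r_s$ and some form $\flat_{s,j_s}q_s$. In the increasing algebra, a common instance of such a set would satisfy $t(a_{s-1})=t(b_s^{j_s})<t(a_s)$ for all $s$, which is impossible. So the sentence is satisfiable.

In a finite model, let $g_s$ be the binary Skolem function of the block of $r_s$. A solution of~\eqref{eq:layers} would give a tuple with $t(a_s)=g_s(u_s)$ and $t(b_s^j)=u_s(j)$. This tuple is an instance of all forms $\flat r_s$ and $\flat_{s,j_s}q_s$, a contradiction. Lemma~\ref{lem:layers} with $m=2$ gives the bound.

2) Take the arguments $a_s$ and relation symbols $r_s$, for $s\ne0$, over all of them. Let $r_0$ abbreviate $\neg\bigwedge_{s\ne0}r_s$. Let $\flat_{s,j}$ bind $a_s$ to $y$, bind $a_{s-1}$ to $x_j$, and bind the other arguments to distinct variables in $\bar z$. The sentence is
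\[
\bigwedge_s\ \forall x_1\cdots\forall x_m\exists y\forall\bar z\ \bigwedge_{j=1}^m\flat_{s,j}r_s.
\]
A set of forms is inconsistent iff it contains a form from each block. The increasing algebra separates such a set, since a common instance would have $t(a_{s-1})<t(a_s)$ for all $s$.

In a finite model, let $g_s$ be the Skolem function of block $s$. Given a solution of~\eqref{eq:layers}, the tuple $t(a_s)=g_s(u_s)$ would be an instance of $\flat_{s,j_s}r_s$ for every $s$. This is impossible, so Lemma~\ref{lem:layers} applies.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:arity} and~\ref{thm:length}]
Only the lower bounds remain. A conjunction of $n$ monadic blocks $\exists x\,\dr_i(x)$, with satisfiable and pairwise inconsistent $\dr_i$, needs $n$ elements. Thus $\mu_\ob(n,k)\ge n$. The first part of Proposition~\ref{prop:short}, with $\ell=\lfloor\nu/6\rfloor$, gives the other lower bound on $\mu_\ob(n,k)$. The second part, with $\ell=\lfloor k/2\rfloor$ and $m=\lfloor n/k\rfloor$, gives the bound on $\mu_\cb(n,k)$. Finally, the first part with $\ell=\Theta(\sqrt N)$ gives
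\[
\lambda_\cb(N)\ge\lambda_\ob(N)\ge2^{2^{\Omega(\sqrt N)}}.\qedhere
\]
\end{proof}

\section{Discussion}

We determined exactly how large a model must be for one-binding and conjunctive-binding sentences with a given number of forms. The two answers are related by $\mu_\cb(n)=\mu_\ob(n)^n$. The exponent $n$ is the price of letting all forms share one Skolem function.

The results also show a wide gap between deciding satisfiability and exhibiting a model. The problem for \OB\ lies in $\Sigma_3^{\mathrm P}$~\cite{MP15}, yet a sentence of length $N$ may have no model with fewer than $2^{2^{\Omega(\sqrt N)}}$ elements. Neither this bound nor its converse depends on the succinct syntax of derived relations. The one-binding sentences of Proposition~\ref{prop:short} still have length $O(\ell^2)$ in classic notation, and the upper bound uses only the fact that each form lists its arguments at least once.

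Theorems~\ref{thm:arity} and~\ref{thm:length} are tight only up to a constant factor in the second exponent, and we have not determined these constants. For example, for fixed $k\ge2$, our proofs place $\log\mu_\cb(n,k)$ between $\Omega(n^{\lfloor k/2\rfloor})$ and $O(n^{2k})$. A natural next step is to decide whether the exponent $\ell$ in Lemma~\ref{lem:layers} can be improved, since its proof uses only $m^\ell$ of the $m^{2\ell}$ forbidden choices of indices.

\end{document}
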